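\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[margin=1.15in]{geometry}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Claim1}{Claim 1}
\newtheorem*{Claim2}{Claim 2}
\numberwithin{equation}{section}

\title[Rigidity of ancient cylindrical Ricci flows]{On the rigidity of ancient cylindrical Ricci flows with dominant linear mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

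\begin{document}

\begin{abstract}
Bamler and Lai recently showed that an ancient Ricci flow that is asymptotic to $\IR^k \times S^{n-k}$ and has dominant linear mode is, outside of a core region, exponentially close to the product of the Bryant soliton with $\IR^{k-1}$. They identified the flow with this product if its curvature operator is non-negative. For flows of bounded curvature, we prove that non-negative Ricci curvature suffices, and that it is only needed far away from the core. Without any sign condition, we show that the flow is either the product or has a limit that is a steady gradient soliton with the same asymptotics and is not the product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Perelman \cite{Per02} showed that singularities of 3-dimensional Ricci flows are modeled on $\kappa$-solutions, and he predicted that the only such solution on $\IR^3$ is the Bryant soliton. This was confirmed by Brendle \cite{Bre13, Bre20}. A second proof of the central step, rotational symmetry, is due to Bamler and Kleiner \cite{BK21}.

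In dimension 3, complete ancient flows automatically have non-negative curvature. In higher dimensions this fails, and most classification results assume non-negative sectional curvature or more; see for example \cite{Bre14, BN23, Den26, LQSW26}. For the study of general singularities, one would like to deduce such conditions from the behavior of the flow as $t \to -\infty$. For cylindrical mean curvature flows this was achieved by Bamler and Lai \cite{BL25}. For 4-dimensional Ricci flows it is part of a conjecture of Haslhofer \cite[Conjecture~1.7]{Has24}.

All Ricci flows in this paper are connected and complete and have bounded curvature on compact time-intervals. Let $1 \leq k \leq n-2$. An ancient flow $\M = (M^n, (g_t)_{t \leq 0})$ is called \emph{asymptotically $(n,k)$-cylindrical} if for some $x \in M$ the pointed manifolds $(M, |t|^{-1} g_t, x)$ converge smoothly to the round cylinder $\IR^k \times S^{n-k}$ as $t \to -\infty$. By \cite[Theorem~1.1]{BL26}, either $\M$ is the shrinking cylinder, or its leading deviation from the cylinder is a linear or a quadratic function on $\IR^k$. In the linear case $\M$ is said to have \emph{dominant linear mode}. The basic example is the product $\M' = (M', (g'_t))$ of the $(n-k+1)$-dimensional Bryant soliton with $\IR^{k-1}$. We denote its soliton potential by $r$; at large distances $r$ is comparable to the distance from the set of tips.

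We will rely on the following two results.

\begin{Theorem}[{Bamler--Lai \cite[Theorems~1.3, 1.4]{BL26}}] \label{Thm_BL}
Let $\M$ be asymptotically $(n,k)$-cylindrical with dominant linear mode. After a parabolic rescaling of $\M$, there is an embedding $\psi$ of $\{ r > r_0 \} \subset M' \times (-\infty,0]$ into $M \times (-\infty,0]$ that preserves $t$ and $\partial_t$ and satisfies
\begin{equation} \label{eq_end}
 |\nabla^j (\psi^* g - g')| \leq C_j e^{-cr} \qquad \text{for all} \quad j \geq 0.
\end{equation}
Here $r_0, c, C_j > 0$ depend only on $n$ and $j$, and $r_0, c$ are independent of $j$. If $\M$ has non-negative curvature operator, then it is isometric to $\M'$.
\end{Theorem}

In \cite{BL26} the rate $c$ depends on $j$; a common rate follows by interpolation. The last assertion is stated there for $\kappa$-solutions, with the remark that non-collapsing is automatic.

\begin{Theorem}[{Brendle \cite{Bre13} for $n=3$; Chan--Lai \cite[Theorem~1.1, Lemma~2.2]{CL26}}] \label{Thm_CL}
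A complete steady gradient soliton whose associated Ricci flow is asymptotically $(n,1)$-cylindrical is homothetic to the Bryant soliton.
\end{Theorem}

We call the image of $\psi$ the \emph{end} of $\M$ and its complement the \emph{core}. The estimate (\ref{eq_end}) says nothing about the geometry or the topology of the core. Our first result determines the core from a Ricci curvature condition on the end. In the following statements $\M$ is rescaled as in Theorem~\ref{Thm_BL}, and ``bounded curvature'' refers to a bound that is uniform in time.

\begin{Theorem} \label{Thm_Ric}
Let $\M$ be asymptotically $(n,k)$-cylindrical with dominant linear mode. If $n-k \geq 3$, assume that $\M$ has bounded curvature. If $\Ric \geq 0$ on $\psi(\{ r \geq L \})$ for some $L < \infty$, then $\M$ is isometric to the product of the Bryant soliton with $\IR^{k-1}$.
\end{Theorem}

Our second result assumes no sign for the curvature.

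\begin{Theorem} \label{Thm_dichotomy}
Let $\M$ be asymptotically $(n,k)$-cylindrical with dominant linear mode and bounded curvature. Then exactly one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\M$ is isometric to the product of the Bryant soliton with $\IR^{k-1}$.
\item We have $k \geq 2$, and there are points $x_j \in M$ and times $t_j \to -\infty$ such that $(M, (g_{t_j + t}), x_j)$ converges smoothly to the flow of a steady gradient soliton. This flow has an end satisfying (\ref{eq_end}), and its Ricci tensor has a negative eigenvalue at points with arbitrarily large $r$.
\end{enumerate}
\end{Theorem}

So, for flows of bounded curvature, the uniqueness question in the linear case reduces to the same question for steady solitons. Hamilton's theorem on eternal solutions \cite{Ham93} also produces steady limits, but it rests on the Harnack inequality and therefore on a curvature sign. Note also that the limit in (b) differs from $\M'$ even if $\M$ is close to $\M'$ away from a very sparse subset of spacetime.

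The proof also yields a gap theorem.

\begin{Corollary} \label{Cor_gap}
For every $n$ and $K < \infty$ there is an $\eps_0 > 0$ such that the following holds. If $\M$ is asymptotically $(n,k)$-cylindrical with dominant linear mode, $|{\Rm}| \leq K$ and $\Ric \geq -\eps_0$, then $\M$ is isometric to $\M'$.
\end{Corollary}

These results fall short of an unconditional classification. We do not know whether alternative (b) occurs, in particular for $\IR^2 \times S^2$. We also do not treat flows with dominant quadratic mode.

Let us outline the proofs. In Section~\ref{sec_prelim} we extend the potential and the Euclidean coordinates of $\M'$ across the core by solving heat equations. This gives functions $f, y_1, \ldots, y_{k-1}$ on all of $\M$. The tensors $\nabla^2 y_i$ and $S = \Ric - \nabla^2 f$ measure the failure of $\M$ to split and to be a soliton. Their squared norms are the source terms of two non-negative supersolutions to the heat equation, $p_i$ and $Z$. By the strong maximum principle, it is enough to find a zero of these functions on the end. In Section~\ref{sec_splitting} we do this for $p_i$, assuming that $\Ric \geq 0$ far out.

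The function $Z$ is treated in Section~\ref{sec_main}. Using a vanishing theorem from Section~\ref{sec_vanishing} and a limit argument in the spirit of \cite{BK21}, we show that $S$ and $\nabla^2 y_i$ decay exponentially away from the set on which they have a definite size. This allows us to average over all translates of $\M$ in $y$ and $t$ with respect to an invariant, possibly infinite, measure that gives no mass to $\M'$. After averaging, the Bianchi identity becomes part of an overdetermined system of ODEs, which forces $Z$ to decay faster than a positive supersolution can.

Solutions to the heat equation whose Hessian is compared with $\Ric$ were used for $\kappa$-solutions in \cite[Theorem~1.2]{LQSW26}. The principle that translation invariant measures of an extended gradient flow are carried by its equilibria is familiar from the theory of semilinear parabolic equations \cite{Sli00, GS01}.

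\section{Preliminaries} \label{sec_prelim}

\subsection{Flows with a Bryant end}
Set $m := n-k$. Let $(N^{m+1}, g_B, f_B)$ be the Bryant soliton, normalized by
\[ \Ric = \nabla^2 f_B, \qquad R + |\nabla f_B|^2 = 1, \qquad \min f_B = 0. \]
It has positive sectional curvature and bounded geometry of all orders, and $|{\Rm}| = O(1/f_B)$. Define functions $G, \sigma, \tau, \rho$ of one variable by
\[ |\nabla f_B|^2 = G(f_B), \qquad \Ric = \sigma(f_B)\, g_B - \tau(f_B)\, df_B^2, \qquad \rho := \sigma - \tau G = \tfrac12 G'. \]
Their derivatives are bounded on $[1,\infty)$, and as $s \to \infty$ we have (see \cite{Bry05} or \cite[Section~2]{CL26})
\begin{equation} \label{eq_Bryant}
 1 - G(s) \sim \frac{m}{2s}, \qquad \sigma(s) \sim \tau(s) \sim \frac1{2s}, \qquad \rho(s) \sim \frac{m}{4s^2}.
\end{equation}

Let $\phi_t$ be the flow of $-\nabla f_B$. The model flow is $g'_t = \phi_t^* g_B + \sum_i dz_i^2$ on $M' = N \times \IR^{k-1}$, and $r = f_B \circ \phi_t$. Writing $\square := \partial_t - \triangle$, we have on $\M'$
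\[ \square r = -1, \qquad \square z_i = 0, \qquad |\nabla r| \leq 1, \qquad \partial_t r = - G(r). \]
On $\{ r > 0 \}$ we have coordinates $(r, \theta, z, t)$ with $\theta \in S^m$. The translations in $(z,t) \in \IR^k$ that fix $r$ and $\theta$ preserve $g'$ and $\partial_t$.

\begin{Definition}
A Ricci flow $\M = (M, (g_t)_{t \in I})$, where $I = (-\infty,0]$ or $I = \IR$, has a \textbf{Bryant end} if there is an embedding $\psi$ of $\{ r > r_0 \} \subset M' \times I$ into $M \times I$ that preserves $t$ and $\partial_t$ and satisfies (\ref{eq_end}) for some constants $r_0, c, C_j$.
\end{Definition}

From now on $\M$ denotes a flow with a Bryant end, and all constants may depend on $n, r_0, c, C_j$. We may assume that $c \leq \frac12$. We suppress $\psi$ from the notation. After increasing $r_0$ we have $\frac12 g' \leq g \leq 2g'$ on the end, so $\{ r \geq r_0 + 1 \}$ is closed in $M \times I$. We alter $r$ on $\{ r < r_0 + 2 \}$ and extend it by a constant, so that it becomes a smooth function on $M \times I$ with $|\nabla r| \leq 2$ and with the same superlevel sets above $r_0 + 2$.

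\subsection{Two maximum principles}
Let $\nu_{x,t;s}$, $s < t$, be the conjugate heat kernel measures of $\M$. Every bounded continuous subsolution $u$ to the heat equation satisfies
\begin{equation} \label{eq_rep}
 u(x,t) \leq \int_M u(\cdot, s) \, d\nu_{x,t;s}.
\end{equation}
We recall two facts from \cite{Bam20}; see \cite[Appendix~A]{Bam21} for the non-compact case. First, the $W_1$-distance between two conjugate heat kernel measures is non-decreasing in $s$. Second, $\nu_{x,t;s}$ has a \emph{center}, that is a point $x'$ with $\int d_s^2(x', \cdot) \, d\nu_{x,t;s} \leq H_n (t-s)$, where $H_n$ is a dimensional constant.

\begin{Lemma} \label{Lem_escape}
\begin{enumerate}[label=(\alph*)]
\item For $s \ll 0$ there are points $x_s \in M$ with $r(x_s, s) \geq |s|/2$ such that the time-$s$ balls $B_s := B(x_s, s, |s|/20)$ satisfy $\nu_{x,t;s}(B_s) \to 1$ as $s \to -\infty$, for every $(x,t)$.
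\item Let $u$ be a bounded continuous subsolution to the heat equation on $M \times I$ with $\limsup_{L \to \infty} \sup_{\{r \geq L\}} u \leq 0$. Then $u \leq 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (\ref{eq_end}) we have $\square r = -1 + O(e^{-cr})$ and $|\nabla r| \leq 1 + O(e^{-cr})$. So if $L$ is large, then
\[ w := \min \big\{ 1, \; \exp \big( - \tfrac18 (r - L + \tfrac34 t) \big) \big\} \]
is a supersolution on $M \times (-\infty,0]$; note that $w = 1$ on $\{ r \leq L + \frac34 |t| \}$. Pick $x_0$ with $w(x_0, 0) \leq \frac12$. By (\ref{eq_rep}) we have $\nu_{x_0,0;s}(\{ r \leq \frac34 |s| \}) \leq \frac12$. Hence a center $x_s$ of $\nu_{x_0,0;s}$ has distance $O(\sqrt{|s|})$ from $\{ r > \frac34 |s| \}$, which gives $r(x_s,s) \geq |s|/2$ for $s \ll 0$. For any $(x,t)$, the $W_1$-distance between $\nu_{x,t;s}$ and $\nu_{x_0,0;s}$ stays bounded as $s \to -\infty$. So $\int d_s(x_s,\cdot) \, d\nu_{x,t;s} = O(\sqrt{|s|})$, and (a) follows from Markov's inequality. Assertion (b) follows from (a) and (\ref{eq_rep}), since $r \geq |s|/4$ on $B_s$.
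\end{proof}

\begin{Lemma} \label{Lem_end_max}
For any $\Lambda < \infty$ and $\la \in (0,1)$ there are $L < \infty$ and $\delta_0 > 0$ with the following property. Suppose that $u \geq 0$ is continuous on $\{ r \geq L, t \leq t_0 \}$, that $u = O(e^{-cr})$ and that $\square u \leq \Lambda r^{-1} u$ wherever $u > 0$. Then for all $\delta \in [0, \delta_0]$ and $v_0 \in \IR^k$
\[ \sup_{\{ r \geq L \}} e^{\la r - \delta |(z,t) - v_0|} \, u \leq 2 \sup_{\{ r = L \}} e^{\la r - \delta |(z,t) - v_0|} \, u. \]
\end{Lemma}

\begin{proof}
Set $b_{\la,\delta} := \exp \big( -\la r + \delta \sqrt{1 + |(z,t) - v_0|^2} \big)$. Then
\[ \square b_{\la,\delta} \geq \big( \la (1-\la) - C\delta - Ce^{-cr} \big) b_{\la,\delta}. \]
Choose $L$ and $\delta_0 \leq \log 2$ such that both $b = b_{\la,\delta}$ and $b = b_{c/2,\delta_0}$ satisfy $\square b > \Lambda r^{-1} b$ on $\{ r \geq L \}$. Let $\Theta$ be the supremum over $\{ r = L \}$ in the statement. Since $u / b_{c/2,\delta_0}$ tends to zero at infinity, a positive supremum of $(u - \Theta b_{\la,\delta}) / b_{c/2,\delta_0}$ would be attained at a point with $r > L$. This contradicts the differential inequalities. So $u \leq \Theta b_{\la,\delta}$.
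\end{proof}

\subsection{Caloric coordinates}

\begin{Lemma} \label{Lem_coordinates}
There are smooth functions $f, y_1, \ldots, y_{k-1}$ on $M \times I$ and constants $r_1, C'_j$ such that
\[ \square f = -1, \qquad \square y_i = 0, \qquad |\nabla f| \leq 1, \qquad |\nabla y_i| \leq 1, \]
and such that on $E := \{ r > r_1 \}$ we have for all $j \geq 0$
\begin{equation} \label{eq_coordinates}
 |\nabla^j (f - r)| + |\nabla^j (y_i - z_i)| \leq C'_j e^{-cr}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $u'$ be one of the functions $r + t, z_1, \ldots, z_{k-1}$. On the end, $\square u'$ and all its derivatives are $O(e^{-cr})$. On $B(x_s, s, |s|/10)$ we have $r \geq |s|/4$, so the restriction of $u'(\cdot, s)$ to $B_s$ is $(1 + \eps_s)$-Lipschitz, where $\eps_s \to 0$ as $s \to -\infty$. Extend it to a bounded function on $M$ with the same Lipschitz constant. Let $u^s$ be the bounded solution to the heat equation with this initial condition at time $s$. Then $|\nabla u^s| \leq 1 + \eps_s$.

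By Bochner's formula, the function $\alpha := |\nabla (u^s - u')|$ satisfies $\square \alpha \leq Ce^{-cr}$ and $\alpha \leq 3$ on $\{ r \geq L \}$ for large $L$. We may also assume that $\square e^{-cr} \geq \frac{c}4 e^{-cr}$ there. So for a large constant $C'$, the function $(\alpha - C' e^{-cr})_+$ vanishes near $\{ r = L \}$ and extends by zero to a bounded subsolution. At time $s$ it vanishes on $B_s$. Therefore, by (\ref{eq_rep}),
\[ \alpha(x,t) \leq C' e^{-cr(x,t)} + 3 \, \nu_{x,t;s} (M \setminus B_s) \qquad \text{if} \quad r(x,t) \geq L. \]
After subtracting constants, a subsequence of the $u^s$ converges locally smoothly, as $s \to -\infty$, to a solution $u$ with $|\nabla u| \leq 1$. By Lemma~\ref{Lem_escape}(a), we have $|\nabla (u - u')| \leq C' e^{-cr}$ on $\{ r \geq L \}$. Interior estimates give the same decay for the higher derivatives and for $\partial_t (u - u')$. It follows that $u - u'$ has a limit as $r \to \infty$, which does not depend on $(\theta, z, t)$. We subtract this constant. Finally, we set $f := u - t$ or $y_i := u$, respectively.
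\end{proof}

We regard $f$ and $y = (y_1, \ldots, y_{k-1})$ as part of the data of $\M$, and we will only use the properties listed in the lemma. We choose $r_1$ so large that $f > 1$ and $|\nabla f| > \frac12$ on $E$.

\subsection{The soliton defect}
We denote inner products by a dot and write $\Div_f V := \Div V + \nabla f \cdot V$, $\triangle_f := \Div_f \nabla$ and $D := \partial_t + \nabla f$. Thus $\square = D - \triangle_f$. Define
\begin{alignat*}{2}
 S &:= \Ric - \nabla^2 f, &\qquad Z &:= R - 2\triangle f - |\nabla f|^2 + 1, \\
 \zeta &:= Df = \triangle_f f - 1, & \zeta_i &:= Dy_i = \triangle_f y_i, \qquad p_i := 1 - |\nabla y_i|^2,
\end{alignat*}
and collect the two types of defect in the tuple
\[ h := (S, \nabla^2 y_1, \ldots, \nabla^2 y_{k-1}). \]
On $E$ we also set $Q := G(f) - |\nabla f|^2$. All these quantities, as well as $\nabla f \cdot \nabla y_i$, vanish on $\M'$. So on $E$ they are $O(e^{-cr})$, together with their derivatives.

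Let $u$ be one of the functions $f, y_i$. Then $\square |\nabla u|^2 = -2|\nabla^2 u|^2$ and $\square \triangle u = 2 \Ric \cdot \nabla^2 u$. Together with $\square R = 2|{\Ric}|^2$, this gives
\begin{equation} \label{eq_evolution}
 \square Z = 2|S|^2, \qquad \square p_i = 2 |\nabla^2 y_i|^2, \qquad \square \zeta = 2 \, S \cdot \nabla^2 f.
\end{equation}
The first identity is a forward counterpart of Perelman's formula in \cite[9.1]{Per02}. The contracted Bianchi identity and the identity $\Div \nabla^2 u = \nabla \triangle u + \Ric (\nabla u)$ imply
\begin{equation} \label{eq_Bianchi}
 \nabla Z = 2 \Div_f S, \qquad \nabla \zeta_i = \Div_f \nabla^2 y_i - S(\nabla y_i).
\end{equation}
Direct computations give
\begin{equation} \label{eq_transport}
 \tr S = Z + \zeta, \qquad D |\nabla u|^2 = 2 S(\nabla u, \nabla u) + 2 \nabla u \cdot \nabla Du.
\end{equation}
Lastly, both $\Ric$ and $\nabla^2 u$ solve the linearized Ricci-DeTurck equation (see \cite[Lemma~2.1]{BK21} for the latter). So each component of $h$ satisfies
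\begin{equation} \label{eq_Lich}
 \nabla_{\partial_t} h = \triangle h + 2 \Rm(h),
\end{equation}
where we use Uhlenbeck's trick and the sign convention $\Rm(g) = \Ric$.

\begin{Lemma} \label{Lem_h_zero}
If $h \equiv 0$, then $\M$ is isometric to $\M'$ and $Q \equiv 0$. Moreover, $f$ corresponds to the potential of $\M'$ under the isometry.
\end{Lemma}

\begin{proof}
By (\ref{eq_Bianchi}), the function $Z$ is constant in space. Hence $Z \equiv 0$, and $\zeta \equiv 0$ by (\ref{eq_transport}). So $R + |\nabla f|^2 = 1$, and the flow of $D$ preserves $g$ and $f$. In other words, $\M$ is the flow associated with the steady soliton $(M, g_0, f(\cdot, 0))$.

The vector fields $\nabla y_i$ are parallel, so they lie in the kernel of $\Ric$ and are constant in time. The functions $\nabla y_i \cdot \nabla y_j$ and $\nabla f \cdot \nabla y_i$ are constant in space, so they equal $\delta_{ij}$ and $0$. Thus the soliton is a product $M'' \times \IR^{k-1}$, and $f$ is a function on $M''$. By (\ref{eq_end}), the flow $\M$ is asymptotically $(n,k)$-cylindrical, so the flow on $M''$ is asymptotically $(m+1,1)$-cylindrical. By Theorem~\ref{Thm_CL}, $M''$ is homothetic to the Bryant soliton. Since $R + |\nabla f|^2 = 1$, it is isometric to $N$, with $f = f_B + a$ for some constant $a$. Then $Q = G(f) - G(f-a)$. Since $Q$ decays exponentially and $G' \sim m/(2s^2)$, we must have $a = 0$.
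\end{proof}

\section{A Splitting Theorem} \label{sec_splitting}
The result of this section does not require a uniform curvature bound.

\begin{Proposition} \label{Prop_splitting}
Suppose that $\M$ has a Bryant end and that $\Ric \geq 0$ on $\{ r \geq L \}$ for some $L$. Then $\nabla^2 y_i \equiv 0$ for all $i$, and $\M$ splits off a factor $\IR^{k-1}$.
\end{Proposition}

\begin{proof}
Fix $i$ and $t_0 \in I$. Let $\gamma : \IR \to M'$ be a $z_i$-coordinate line, with $z_i(\gamma(a)) = a$, along which $r(\cdot, t_0) > \max \{ L, r_1 \}$. Going backwards in time, $r(\gamma(a), t)$ increases to infinity. So $\gamma$ defines a fixed curve in $M$ that lies in $\{ r \geq L \}$ at all times $t \leq t_0$. Its speed $|\gamma'|_{g_t}$ is non-increasing in $t$ and converges to $1$ as $t \to -\infty$. Hence $|\gamma'|_{g_{t_0}} \leq 1$.

The function $e(a) := y_i (\gamma(a), t_0) - a$ is bounded by (\ref{eq_coordinates}) and satisfies
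\[ e'(a) \leq |\nabla y_i| - 1 \leq - \tfrac12 p_i (\gamma(a), t_0) \leq 0. \]
Therefore the limits $e(\pm \infty)$ exist and
\begin{equation} \label{eq_line}
 \int_{\IR} p_i(\gamma(a), t_0) \, da \leq 2 \big( e(-\infty) - e(+\infty) \big) < \infty.
\end{equation}

We claim that $e(\pm\infty) = 0$. By (\ref{eq_line}) there is a sequence $a_j \to +\infty$ with $p_i(\gamma(a_j), t_0) \to 0$. Pull back $g$ and $y_i - a_j$ by the translation of $E$ by $a_j$ in the $z_i$-direction. By (\ref{eq_end}) and (\ref{eq_coordinates}), a subsequence converges locally smoothly on $E$ to a Ricci flow $g^\infty$ and a solution $y_i^\infty$ to the heat equation. The function $1 - |\nabla y_i^\infty|^2$ is a non-negative supersolution that vanishes at $(\gamma(0), t_0)$. In the coordinates $(r,\theta,z,t)$, the set $E$ is the product of a connected manifold with $I$. So the strong maximum principle and (\ref{eq_evolution}) give $\nabla^2 y_i^\infty \equiv 0$ on $E \cap \{ t \leq t_0 \}$. Thus $y_i^\infty(\gamma(0), t)$ is constant for $t \leq t_0$. By (\ref{eq_coordinates}) it converges to $0$ as $t \to -\infty$. It follows that
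\[ e(+\infty) = \lim_{j \to \infty} e(a_j) = y_i^\infty(\gamma(0), t_0) = 0. \]
The same argument applies to $e(-\infty)$.

Now (\ref{eq_line}) shows that $p_i(\gamma(0), t_0) = 0$. The strong maximum principle on $M$ and (\ref{eq_evolution}) imply that $\nabla^2 y_i \equiv 0$ for $t \leq t_0$, and $t_0$ was arbitrary. As in the proof of Lemma~\ref{Lem_h_zero}, the fields $\nabla y_i$ are orthonormal and constant in time, which gives the splitting.
\end{proof}

\section{A Vanishing Theorem for the linearized Ricci-DeTurck flow on the model} \label{sec_vanishing}
The use of $\Ric$ as a barrier in the next proof goes back to Brendle \cite{Bre14}.

\begin{Proposition} \label{Prop_vanishing}
Let $(h_t)_{t \leq 0}$ be a symmetric $2$-tensor field on $\M'$ that solves (\ref{eq_Lich}). If $|h| \leq Ce^{-\la r}$ for some $C, \la > 0$, then $h \equiv 0$.
\end{Proposition}

\begin{proof}
The tensor $B := \Ric + \sum_i dz_i^2$ solves (\ref{eq_Lich}). By (\ref{eq_Bryant}) it satisfies $B \geq c' (1+r)^{-2} g'$ for some $c' > 0$. Let $\Theta \geq 0$ be minimal with $-\Theta B \leq h \leq \Theta B$, and suppose that $\Theta > 0$. There is an $L < \infty$ such that $-\frac12 \Theta B \leq h \leq \frac12 \Theta B$ on $\{ r \geq L \}$. So after replacing $\pm h$ by a limit of its translates in $(z,t)$, we may assume that $P := \Theta B - h \geq 0$ has a null vector at some point at time $0$.

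Since $P \geq 0$ and the sectional curvature is non-negative, we have $\Rm(P) \geq 0$. So the smallest eigenvalue of $P$ is a supersolution to the heat equation. By the strong maximum principle it vanishes identically. This is impossible on $\{ r \geq L \}$.
\end{proof}

\section{The main argument} \label{sec_main}

\subsection{Choice of constants and terminology}
In this section we consider flows with a Bryant end that satisfy $|{\Rm}| \leq K$ on $M \times I$. Constants may now also depend on $K$. We fix
\[ \la \in (1-c, 1), \qquad \omega \in (0, \la + c - 1). \]
Note that $\la > \frac12$. We write $v := (y,t) : M \times I \to \IR^k$.

\begin{Lemma} \label{Lem_bounded}
\begin{enumerate}[label=(\alph*)]
\item For $j \geq 1$ the tensors $\nabla^j f$, $\nabla^j y_i$ are bounded, and $|h| \leq Ce^{-\la r}$.
\item Either $Z > 0$ everywhere, or $Z \equiv 0$ and $S \equiv 0$. Either $p_i > 0$ everywhere, or $\nabla^2 y_i \equiv 0$.
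\item Every point has distance at most $C$ from $E$ within its time-slice.
\end{enumerate}
\end{Lemma}

\begin{proof}
The derivative bounds in (a) follow from $|\nabla f|, |\nabla y_i| \leq 1$ by Shi's estimates and the usual Bernstein argument. On the end we have $\square |h| \leq C r^{-1} |h|$ by (\ref{eq_Lich}). So the bound on $h$ follows from Lemma~\ref{Lem_end_max} with $\delta = 0$.

By (\ref{eq_evolution}) and Lemma~\ref{Lem_escape}(b), we have $Z \geq 0$. If $Z$ has a zero at time $t_0$, then $Z$ and $S$ vanish for $t \leq t_0$. Since $S$ is a bounded solution of (\ref{eq_Lich}), it vanishes at all times, and then so does $Z$ by (\ref{eq_Bianchi}). The argument for $p_i$ is the same.

To see (c), fix $L > r_1$ and $\kappa > 0$ such that $R > \kappa$ on $\{ r = L \}$. The function that equals $(\kappa - R)_+$ on $\{ r \leq L \}$ and zero elsewhere is a subsolution. So $R \geq \kappa$ on $\{ r \leq L \}$, by Lemma~\ref{Lem_escape}(b). Hence for all $T > 0$
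\[ C \geq R(x,t) - \int_M R \, d\nu_{x,t;t-T} = 2 \int_{t-T}^t \int_M |{\Ric}|^2 \, d\nu_{x,t;s} \, ds \geq \frac{2\kappa^2}n \int_{t-T}^t \nu_{x,t;s} (\{ r \leq L \}) \, ds. \]
So for a uniform $T$ there is an $s \in [t-T,t)$ with $\nu_{x,t;s}(\{ r > L \}) \geq \frac12$. The curvature bound gives $\int d_s(x, \cdot) \, d\nu_{x,t;s} \leq C$. Therefore, at time $s$, the point $x$ has bounded distance from $\{ r > L \}$, and thus from some point $x'$ with $r(x',s) > L + T$. Then $(x',t) \in E$, and $g_s$ and $g_t$ are uniformly equivalent.
\end{proof}

By (c), the injectivity radius is bounded from below and $f - r$ is bounded. Moreover, the time-slices of $\{ r \leq L, \; |y - y_0| \leq L \}$ have diameter at most $C(L)$.

For $v_0 = (y_0, t_0) \in \IR^{k-1} \times I$ we define the \emph{translate} $\M^{v_0}$ by replacing $y$ with $y - y_0$ and $t$ with $t - t_0$, and by composing $\psi$ with the corresponding translation of the model. This does not change any constants. Consider a sequence of flows with the same constants, based at a fixed point of the model end. By Hamilton's compactness theorem \cite{Ham95}, a subsequence converges smoothly, together with $\psi, f, y$, to a flow with a Bryant end that satisfies the same bounds. All limits below are taken in this sense. Points at which $|v|$ is bounded and $|h|$ is bounded from below stay at bounded distance from the basepoints, by (a) and the diameter bound.

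\subsection{The main stability estimate}
Given $\eps > 0$, consider the set
\[ A := v \big( \{ |h| \geq \eps \} \big) \subset \IR^k. \]

\begin{Proposition} \label{Prop_stability}
There are constants $\eps, \delta > 0$ and $C < \infty$ such that for every $t_0 \in I$ we have
\[ |h| \leq C e^{-\la r} \exp \big( - \delta \dist (v, A \cap \{ t \leq t_0 \}) \big) \qquad \text{on} \quad M \times (-\infty, t_0]. \]
In particular, $h$ vanishes there if $A \cap \{ t \leq t_0 \} = \emptyset$.
\end{Proposition}

\begin{proof}
Write $A_0 := A \cap \{ t \leq t_0 \}$ and set, for $v_0 \in \IR^k$,
\[ \Theta(v_0) := \sup_{M \times (-\infty,t_0]} e^{\la r - \delta |v - v_0|} \, |h|. \]
It is enough to show that $\Theta(v_0) \leq C e^{-\delta \dist(v_0, A_0)}$. Assume that $\Theta(v_0) > 0$. Recall that $y - z$ is bounded on $E$. So if $\delta \leq \delta_0$, then Lemma~\ref{Lem_end_max} provides a point $(x_*, t_*)$ with $t_* \leq t_0$ and $r(x_*,t_*) \leq L$ such that, for $v_* := v(x_*, t_*)$,
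\begin{equation} \label{eq_almost_max}
 \Theta(v_0) \leq C_* e^{-\delta |v_* - v_0|} \, |h|(x_*, t_*).
\end{equation}
Here $L$ and $C_*$ are independent of $\delta$. By the triangle inequality,
\begin{equation} \label{eq_growth}
 |h| \leq C_* \, |h|(x_*, t_*) \, e^{-\la r + \delta |v - v_*|} \qquad \text{on} \quad M \times (-\infty, t_0].
\end{equation}

We claim that for some large $j$, the choice $\eps = \delta = 1/j$ guarantees that $\dist(v_*, A_0) \leq j$ for all flows and all such points. In view of (\ref{eq_almost_max}), this proves the proposition.

Otherwise there is a counterexample for each large $j$. Translate it by $v_*$, restrict it to $t \leq 0$ and pass to a limit. Since $|h| < 1/j$ on $\{ |v| \leq j, \; t \leq 0 \}$, the limit satisfies $h \equiv 0$. By Lemma~\ref{Lem_h_zero} it is isometric to $\M'$, and its potential $f$ differs from $r$ by a bounded function. By (\ref{eq_growth}) and interior estimates, a subsequence of the normalized tuples $h / |h|(x_*,t_*)$ converges to a non-zero solution of (\ref{eq_Lich}) that is bounded by $Ce^{-\la f}$. This contradicts Proposition~\ref{Prop_vanishing}.
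\end{proof}

We fix $\eps$ and $\delta$ from now on.

\subsection{An invariant measure}
In this and the next subsection we assume that $I = \IR$ and $A \neq \emptyset$. Let $\xi_0 := (g,f,y)|_E$, viewed as a tuple of tensor fields on $E \subset M' \times \IR$. Let $\X$ be the closure of the set of its translates $\xi_0^v$, $v \in \IR^k$, in $C^\infty_{\mathrm{loc}}(E)$. By (\ref{eq_end}) and (\ref{eq_coordinates}), $\X$ is a compact metrizable space with a continuous $\IR^k$-action. Every $\xi \in \X$ is the restriction to $E$ of a limit of translates of $\M$. We call such a limit a \emph{realization} of $\xi$.

Let $\X_0 \subset \X$ be the closed invariant subset on which $h|_E \equiv 0$. If $\xi \in \X_0$, then $Z$ and $p_i$ have vanishing gradient on $E$, so they vanish on $E$. Lemmas~\ref{Lem_bounded}(b) and \ref{Lem_h_zero} therefore show:
\begin{equation} \label{eq_X0}
 \text{If $\xi \in \X_0$, then $h \equiv 0$ on every realization of $\xi$, and $Q \equiv 0$ on $E$.}
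\end{equation}
We measure the size of the defect by
\[ \dd(\xi) := \sup_E \, e^{\la r - \delta |(z,t)|} \, |h|. \]
This function is bounded and lower semi-continuous, and it vanishes exactly on $\X_0$.

\begin{Lemma} \label{Lem_measure}
There is a non-zero, $\IR^k$-invariant Radon measure $\mu$ on $\X \setminus \X_0$ with $\int \dd \, d\mu < \infty$.
\end{Lemma}

\begin{proof}
Let $A_1 \subset \IR^k$ be the $1$-neighborhood of $A$. For $\alpha \in (0, \delta/2]$, let $\mu_\alpha$ be the push-forward under $v \mapsto \xi_0^v$ of the measure
\[ \Big( \int_{A_1} e^{-\alpha |v|} \, dv \Big)^{-1} e^{-\alpha |v|} \, dv. \]
By Proposition~\ref{Prop_stability} we have $\dd(\xi_0^v) \leq Ce^{-\delta \dist(v,A)}$. So if $\{ v_l \}$ is a maximal $1$-separated subset of $A$, then
\[ \int \dd(\xi_0^v) \, e^{-\alpha |v|} \, dv \leq C \sum_l \int e^{-\delta |v - v_l| - \alpha |v|} \, dv \leq C \sum_l e^{-\alpha |v_l|} \leq C \int_{A_1} e^{-\alpha |v|} \, dv. \]
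Thus $\int \dd \, d\mu_\alpha \leq C$, uniformly in $\alpha$. On each compact subset of $\X \setminus \X_0$ the function $\dd$ has a positive lower bound. So along a sequence $\alpha \to 0$, the $\mu_\alpha$ converge vaguely on $\X \setminus \X_0$ to a Radon measure $\mu$ with $\int \dd \, d\mu \leq C$. The translate of $\mu_\alpha$ by $v$ lies between $e^{-\alpha |v|} \mu_\alpha$ and $e^{\alpha |v|} \mu_\alpha$. Hence $\mu$ is invariant.

Let $\mathcal K$ be the closure of $\{ \xi_0^v : v \in A_1 \}$. Every element of $\mathcal K$ has a realization on which $|h| \geq \eps$ somewhere. So by (\ref{eq_X0}), $\mathcal K$ is a compact subset of $\X \setminus \X_0$. Since $\mu_\alpha(\mathcal K) \geq 1$, we obtain $\mu(\mathcal K) \geq 1$.
\end{proof}

\subsection{The averaged equations}

\begin{Proposition} \label{Prop_soliton}
For $\mu$-almost every $\xi$ we have $Z \equiv 0$.
\end{Proposition}

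\begin{proof}
We consider tensor fields on $E$ that are built from $g$, $f$ and $dy$, and therefore commute with translations. Call such a field $u$ \emph{admissible} if for every $j \geq 0$
\[ |\nabla^j u| \leq C \, \dd(\xi) \, e^{-\la r} \qquad \text{on} \quad \{ r > r_1 + 1 \}, \]
where $C$ is independent of $\xi$ and locally uniform in $(z,t)$. Call $u$ \emph{negligible} if this holds with $\la + c$ in place of $\la$. The product of an admissible field with a field that is $O(e^{-cr})$, together with its derivatives, is negligible.

By interior estimates for (\ref{eq_Lich}), the fields $S$ and $\nabla^2 y_i$ are admissible. Integrating (\ref{eq_Bianchi}) and $\nabla p_i = -2 \nabla^2 y_i (\nabla y_i)$ inward from $r = \infty$, we find that $Z$, $\zeta_i$ and $p_i$ are admissible. Hence so is $\zeta = \tr S - Z$. By (\ref{eq_evolution}) and (\ref{eq_transport}), the functions $DZ$, $D\zeta$, $Dp_i$ and
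\begin{equation} \label{eq_DQ}
 DQ = 2 \rho(f) \zeta - 2 S(\nabla f, \nabla f) - 2 \nabla f \cdot \nabla \zeta
\end{equation}
are admissible as well. We do not claim that $Q$ is admissible.

Fix $\eta \in C_c^\infty(\IR^k)$ with $\int \eta = 1$. For an admissible function $u$ and large $s$, define the average
\[ [u](s) := e^s \int_{\X \setminus \X_0} \int_{\IR} \int_{\{ f(\cdot,t) = s \}} \frac{u \, \eta(y,t)}{|\nabla f|} \, dA_t \, dt \, d\mu. \]
By the coarea formula, we have for every test function $\chi$ supported at large values
\begin{equation} \label{eq_coarea}
 \int \chi(s) \, [u](s) \, ds = \iint_E \chi(f) \, \eta(y,t) \, u \; e^f dV_t \, dt \, d\mu.
\end{equation}
Since $\mu$ is invariant, $[u]$ does not change if $\eta$ is translated. Consequently, the right-hand side of (\ref{eq_coarea}) vanishes if $\eta$ is replaced by one of its partial derivatives. So integration by parts gives, for every admissible vector field $V$,
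\begin{equation} \label{eq_parts}
 [\Div_f V] = [V \cdot \nabla f]'.
\end{equation}

The cross-sectional spheres have area $O(s^{m/2})$ and $\la > \frac12$. Hence $[u] = O(e^{s/2})$ if $u$ is admissible. We write $\approx$ for equality up to an error $O(e^{-\omega s})$. If $u$ is negligible, then $[u] \approx 0$. In this case also $[u]' \approx 0$, by (\ref{eq_parts}) for $V = u \nabla f / |\nabla f|^2$.

\begin{Claim1}
We have $[Du] \approx 0$ for $u = Z, \zeta, p_i, Q$.
\end{Claim1}

\begin{proof}
The divergence of $D$ with respect to the measure $e^f dV_t \, dt$ is $\zeta - R + \triangle f = -Z$. Moreover, $D(\chi(f)) = \chi'(f) \zeta$ and $D(\eta(y,t)) = \partial_t \eta + \sum_i \zeta_i \partial_i \eta$. So for $u = Z, \zeta, p_i$, integration by parts in (\ref{eq_coarea}) yields
\begin{equation} \label{eq_D_parts}
 [Du] = [\zeta u]' + [Zu].
\end{equation}

Let us check that (\ref{eq_D_parts}) also holds for $u = Q$. Choose smooth functions $\vartheta_j : \IR \to \IR$ that vanish near $0$, with $0 \leq \vartheta'_j \leq 1$ and $\vartheta'_j \to 1$ on $\IR \setminus \{ 0 \}$. The supports of $\chi(f) \eta(y,t)$ lie in a fixed compact subset of $E$. By (\ref{eq_X0}), the function $\vartheta_j(Q)$ vanishes on this subset for all $\xi$ in a neighborhood of $\X_0$. So all integrals in the above computation converge for $u = \vartheta_j(Q)$, and (\ref{eq_D_parts}) holds for this function in the sense of distributions. Now let $j \to \infty$. Since $DQ = 0$ almost everywhere on $\{ Q = 0 \}$, we have $\vartheta'_j(Q) \, DQ \to DQ$ almost everywhere. As $DQ$, $\zeta$ and $Z$ are admissible, all three terms converge by dominated convergence.

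In each of the four cases $\zeta u$ and $Zu$ are negligible, which proves the claim.
\end{proof}

Consider the following functions of $s$:
\begin{gather*}
 Y := [ \, |\nabla f|^2 Z \, ], \qquad W := [ \, |\nabla f|^2 \zeta \, ], \qquad U := [S(\nabla f, \nabla f)], \\
 F := -[\nabla f \cdot \nabla Z], \qquad \Phi := -[\nabla f \cdot \nabla \zeta].
\end{gather*}

\begin{Claim2}
We have $Y = O(e^{-\omega s})$.
\end{Claim2}

\begin{proof}
Since $QZ$ and $Q\zeta$ are negligible, we have $[Z] \approx Y/G$ and $[\zeta] \approx W/G$. Applying (\ref{eq_parts}) to $Z \nabla f$ and $\zeta \nabla f$ and using $\triangle_f f = 1 + \zeta$, we get
\begin{equation} \label{eq_YW}
 Y' \approx Y/G - F, \qquad W' \approx W/G - \Phi.
\end{equation}
Applying (\ref{eq_parts}) to $\nabla Z$ and $\nabla \zeta$ and using $\square = D - \triangle_f$, (\ref{eq_evolution}) and Claim~1, we get
\begin{equation} \label{eq_FPhi}
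 F' \approx 0, \qquad \Phi' \approx 2 [S \cdot \nabla^2 f].
\end{equation}
In particular $F \approx F_\infty$ for some constant $F_\infty$. We will show that $F_\infty = 0$ by computing the growth of $\Phi$ in two ways.

First, (\ref{eq_DQ}) and Claim~1 give
\begin{equation} \label{eq_U}
 U \approx \Phi + \rho W / G.
\end{equation}
By (\ref{eq_Bianchi}) we have $\Div_f (S(\nabla f)) = S \cdot \nabla^2 f + \frac12 \nabla f \cdot \nabla Z$. So $(2U - \Phi)' \approx -F$, by (\ref{eq_parts}) and (\ref{eq_FPhi}). Integrating and using (\ref{eq_U}), we obtain
\begin{equation} \label{eq_linear_growth}
 \Phi + 2 \rho W / G = - F_\infty s + O(1).
\end{equation}

Second, by (\ref{eq_transport}), Claim~1 and (\ref{eq_parts}) for $V = \zeta_i \nabla y_i$,
\[ [S(\nabla y_i, \nabla y_i)] \approx - [\nabla y_i \cdot \nabla \zeta_i] = [\zeta_i^2] - [\zeta_i \, \nabla y_i \cdot \nabla f]' \approx 0. \]
On $E$ we have $\nabla^2 f = \sigma(f) \big( g - \sum_i dy_i^2 \big) - \tau(f) \, df^2 + O(e^{-cr})$. Since $\tr S = Z + \zeta$, the second equation in (\ref{eq_FPhi}) becomes
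\[ \Phi' \approx 2\sigma (Y + W)/G - 2\tau U. \]
Set $X := W - \Phi$ and insert (\ref{eq_U}). Since $\sigma - \tau G = \rho$, the result is
\begin{equation} \label{eq_Phi_prime}
 \tfrac12 G \, \Phi' \approx \sigma Y + (\sigma - \tau \rho) X + \rho (1 - \tau) \Phi.
\end{equation}
Note that by (\ref{eq_Bryant}) the coefficient of $\Phi$ is $O(s^{-2})$, while the other two are $O(s^{-1})$.

We will use the following consequence of the variation of constants formula. If $a \geq 0$ and a function $\varphi = O(e^{s/2})$ satisfies $\varphi' = (1 + o(1)) \varphi + O(e^{-as})$, then $\varphi = O(e^{-as})$.

By this fact and (\ref{eq_YW}), the function $Y$ is bounded. By (\ref{eq_linear_growth}), we have $|\Phi| \leq C(s + |X|)$. So (\ref{eq_Phi_prime}) implies
\begin{equation} \label{eq_Phi_bound}
 |\Phi'| \leq C (1 + |X|) / s.
\end{equation}
Next, (\ref{eq_YW}) gives
\[ X' \approx \frac{X}{G} + \frac{1-G}{G} \, \Phi - \Phi' = \big( 1 + O(s^{-1}) \big) X + O(1). \]
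So $X$ is bounded. Then (\ref{eq_Phi_bound}) shows that $\Phi$, and therefore $W$, is $O(\log s)$. Comparing this with (\ref{eq_linear_growth}), we conclude that $F_\infty = 0$. Now (\ref{eq_YW}) reads $Y' \approx Y/G$, and the claim follows.
\end{proof}

It remains to show that a positive supersolution cannot decay as fast as in Claim~2. Let $\beta(w) := (1 - |w|^2)_+^3$ for $w \in \IR^k$. We evaluate $\beta$ at
\[ w := \ell^{-1} (f - t - s_1, \; y), \]
where $\ell \geq 4$ and $s_1$ are constants. Let $(\Gamma^{ab})$ be the Gram matrix of $\nabla f, \nabla y_1, \ldots, \nabla y_{k-1}$. For fixed $\ell$, it converges to the identity matrix as $s_1 \to \infty$, uniformly on $\{ t \geq 0, \; |w| \leq 1 \}$ and uniformly in $\xi$. We compute
\[ e^f \, \square \big( e^{-f} \beta \big) = (1 - \Gamma^{11}) \beta + 2 \ell^{-1} (\Gamma^{1a} - \delta^{1a}) \partial_a \beta - \ell^{-2} \, \Gamma^{ab} \partial_a \partial_b \beta. \]
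If $\Gamma$ is close to the identity, then $\Gamma^{ab} \partial_a \partial_b \beta \geq |\partial \beta| - C(k) \beta$. So we can choose first $\ell$ and then $s_1$ so large that the right-hand side is at most $\frac12 \omega \beta$. Then $e^{-f - \omega t/2} \beta$ is a subsolution for $t \geq 0$, and its support in each time-slice is a compact subset of $E$. By the maximum principle,
\[ Z \geq \kappa(\xi) \, e^{-f - \omega t / 2} \beta \quad \text{for} \quad t \geq 0, \qquad \text{where} \quad \kappa(\xi) := \min_{\{ t = 0, \; |w| \leq 1 \}} e^f Z. \]

Take $\eta \geq 0$ with support in the unit ball. In order to evaluate $Y(s)$, we may translate $\eta$ by $(0, s - s_1)$. Then $|w| \leq \frac14$ on the domain of integration, so for all large $s$
\[ Y(s) \geq C^{-1} e^{-\omega s/2} \int \kappa \, d\mu. \]
By Claim~2 we have $\kappa = 0$ almost everywhere. By Lemma~\ref{Lem_bounded}(b), applied to a realization, $\kappa(\xi) = 0$ implies $Z \equiv 0$.
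\end{proof}

\subsection{Proof of Theorems~\ref{Thm_Ric} and \ref{Thm_dichotomy}}
We first summarize the previous subsections.

\begin{Proposition} \label{Prop_limit}
Let $\M$ be a flow on $(-\infty,0]$ with a Bryant end and bounded curvature. If $h \not\equiv 0$, then there is a limit of translates $\M^{(y_j,t_j)}$, with $t_j \to -\infty$, on which $S \equiv 0$ and $\nabla^2 y_i \not\equiv 0$ for some $i$. In particular, if $\nabla^2 y_i \equiv 0$ on $\M$ for all $i$, then $h \equiv 0$.
\end{Proposition}

\begin{proof}
If $A \cap \{ t \leq t_0 \}$ were empty for some $t_0$, then $h$ would vanish for $t \leq t_0$ by Proposition~\ref{Prop_stability}. It would then vanish at all times, by (\ref{eq_Lich}). So $A$ contains a sequence whose times tend to $-\infty$. A subsequence of the corresponding translates converges to a flow defined on $\IR$ for which $A \neq \emptyset$. We apply Lemma~\ref{Lem_measure} and Proposition~\ref{Prop_soliton} to this flow. Since $\mu \neq 0$, there is a $\xi \in \X \setminus \X_0$ with $Z \equiv 0$. A realization of $\xi$ satisfies $S \equiv 0$, by Lemma~\ref{Lem_bounded}(b), and $h \not\equiv 0$. By a diagonal argument it is a limit of translates of $\M$ of the required form.
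\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_dichotomy}]
By Theorem~\ref{Thm_BL}, the flow $\M$ has a Bryant end. If $h \equiv 0$, then (a) holds by Lemma~\ref{Lem_h_zero}. Otherwise, consider the limit from Proposition~\ref{Prop_limit}; its existence forces $k \geq 2$. As in the first paragraph of the proof of Lemma~\ref{Lem_h_zero}, it is the flow of a steady gradient soliton. By Proposition~\ref{Prop_splitting}, there is no $L$ for which it satisfies $\Ric \geq 0$ on $\{ r \geq L \}$. So (b) holds. The alternatives exclude each other, because every limit of $\M'$ has non-negative Ricci curvature.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Ric}]
By Proposition~\ref{Prop_splitting}, we have $\nabla^2 y_i \equiv 0$ for all $i$, and $\M$ splits off $\IR^{k-1}$. If $\M$ has bounded curvature, then $h \equiv 0$ by Proposition~\ref{Prop_limit}, and Lemma~\ref{Lem_h_zero} applies. If $n - k = 2$, then the other factor is a complete 3-dimensional ancient flow. It has non-negative curvature operator by \cite[Corollary~2.4]{Che09}, so the last assertion of Theorem~\ref{Thm_BL} applies.
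\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_gap}]
Suppose that for each $j$ there is a counterexample with $\Ric \geq -1/j$. We may assume that $k$ is the same for all of them. These flows have Bryant ends with the same constants, so Proposition~\ref{Prop_stability} holds with a common $\eps$. By Lemma~\ref{Lem_h_zero}, each flow has $h \not\equiv 0$, and therefore contains a point with $|h| \geq \eps$. Translate these points to $v = 0$ and pass to a limit on $(-\infty,0]$. The limit has a Bryant end, bounded curvature, $\Ric \geq 0$ and $h \not\equiv 0$. This contradicts Propositions~\ref{Prop_splitting} and \ref{Prop_limit}.
\end{proof}

\end{document}
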